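# Sharp discrepancy exponents for non-smooth convex bodies in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramati, Brandolini and Monguzzi proved that a set whose Fourier transform obeys a certain two-regime lower bound has mean square discrepancy at least $cN^{1-(d+1)/(d^2+d-1)}$. We extend their theorem to general decay rates along a flag of subspaces, with the sharp exponent. For convex bodies we remove the Fourier hypothesis. A single $C^2$ piece of boundary with $r$ non-zero principal curvatures forces discrepancy at least $cN^{2r/(2d+r)}$, and this exponent is optimal for all $1\le r\le d-1$. We also determine the exact order of the discrepancy for all $C^{1,1}$ convex bodies and for a class of bodies with edges that includes the barrel.

## 1. Introduction

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be bounded and measurable. For a sequence $P=(z_1,\dots,z_N)$ in $\mathbb T^d$, with repetitions allowed, put
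$$D_P(x,t)=\sum_{j=1}^N\sum_{n\in\mathbb Z^d}\chi_{t\Omega}(z_j+x+n)-Nt^d|\Omega|,$$
$$\mathcal D_\Omega(N)=\inf_P\int_0^1\!\!\int_{\mathbb T^d}|D_P(x,t)|^2\,dx\,dt .$$
Implied constants may depend on the set and on other fixed data, but never on $N$ or on the frequency. We write $e(s)=e^{2\pi is}$ and
$$\gamma_d=1-\frac{d+1}{d^2+d-1}.$$

### 1.1 Previous results

For convex polytopes, $\mathcal D_K(N)\gtrsim(\log N)^{d-1}$ (Drmota [D]).

In the plane, Brandolini and Travaglini [BT] proved $\mathcal D_K(N)\gtrsim N^{1/2}$ for convex bodies with $C^2$ boundary. They also proved $\mathcal D_K(N)\gtrsim N^{2/5}$ for piecewise $C^2$ convex bodies other than polygons. Both bounds are sharp. Some regularity is needed: for a Baire-typical planar convex body, $\mathcal D_K(N)\le(\log N)^{1+\varepsilon}$ infinitely often (Beretti [Be]).

In higher dimensions, Brandolini, Colzani and Travaglini [BCT] proved $\mathcal D_K(N)\gtrsim N^{1-1/d}$ for convex bodies whose boundary is smooth and of finite type.

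For non-smooth bodies, the main theorem of Bramati, Brandolini and Monguzzi [BBM, Theorem 1.2] gives $\mathcal D_\Omega(N)\gtrsim N^{\gamma_d}$, provided that for large $A$
$$\frac1A\int_A^{2A}|\widehat{\chi_\Omega}(\rho\theta)|^2d\rho\gtrsim\begin{cases}A^{-d-1}&\text{for unit vectors }\theta\text{ near a fixed hyperplane},\\ A^{-d-2}&\text{for all other unit vectors }\theta.\end{cases}\tag{1}$$
Under reverse inequalities in all directions, they prove matching upper bounds along a subsequence of $N$ [BBM, Theorems 1.4 and 1.5]. They verify (1) by explicit asymptotics for the *barrel*
$$\{(x,z)\in\mathbb R^{d-1}\times\mathbb R:(|x|+\alpha)^2+z^2\le1,\ |z|\le\beta\},$$
where $0<\alpha<1$ and $0<\beta<\sqrt{1-\alpha^2}$. Their upper bounds for the barrel need either an additional average over rotations or, when $d=2$, a special tilt and an extra factor $\log N$.

### 1.2 New results

The exponent $\gamma_d$ is optimal under (1), so an improvement must concern the hypothesis. We first generalize that hypothesis, and then remove it for convex bodies.

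For a weight $W:\mathbb Z^d\setminus\{0\}\to[0,\infty)$ put
$$S_P(m)=\sum_{j=1}^Ne(m\cdot z_j),\qquad \mathcal E_W(P)=\sum_{m\ne0}W(m)|S_P(m)|^2,$$
and let $\mathcal E_W(N)$ be the infimum over $N$-point sequences. By Parseval's identity, $\mathcal D_\Omega=\mathcal E_{W_\Omega}$, where
$$W_\Omega(\xi)=\int_0^1t^{2d}|\widehat{\chi_\Omega}(t\xi)|^2dt.$$

**Theorem A.** *Let $d<a_1\le\dots\le a_d$, and put*
$$\Pi=\prod_{j=1}^d\Big(1-\frac1{a_j-d+j}\Big),\qquad \gamma=2-\frac1{1-\Pi}.$$

*(a) Let $E_1\subset\dots\subset E_d=\mathbb R^d$ be subspaces with $\dim E_j=j$, and let $\varepsilon>0$. Suppose that, for each $j$, $W(m)\gtrsim|m|^{-a_j}$ for all large $m$ with $\operatorname{dist}(m,E_j)\le\varepsilon|m|$. Then $\mathcal E_W(N)\gtrsim N^\gamma$ for all $N$.*

*(b) Let $\mathbb R^d=V_1\supset\dots\supset V_d$ be rational subspaces with $\dim V_j=d+1-j$. Suppose that $\gamma>0$ and that $W(m)\lesssim|m|^{-a_j}$ on $V_j$ for each $j$. Then $\mathcal E_W(N)\lesssim N^\gamma$ for all $N$.*

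*(c) If $W=W_K$ for a convex body $K$ and $a_1=\dots=a_k=d+1$, then the hypotheses of (b) with $j\le k$ can be omitted.*

The exponent in (a) is optimal whenever it is positive. Indeed, take $E_j=\operatorname{span}(e_1,\dots,e_j)$ and $V_j=\operatorname{span}(e_j,\dots,e_d)$. Let $W(m)=|m|^{-a_j}$, where $j$ is the least index with $\operatorname{dist}(m,E_j)\le|m|/2$. This weight satisfies the hypotheses of both (a) and (b).

When $a_1=\dots=a_k=d+1$ and $a_{k+1}=\dots=a_d=b$, the product telescopes and $\gamma$ equals
$$\gamma(k,b)=1-\frac{b-d+k}{kb+d-k}.$$
The main theorem of [BBM] is the case $(k,b)=(d-1,d+2)$ of (a). Part (b) gives their two upper bounds for every $N$. By (c), for a convex body it suffices to have the fast decay on one rational line.

The next theorem turns the lower-bound hypotheses into geometric ones. For a convex body $K$ with support function $h_K$, define the cap volume
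$$v_K(\xi)=\big|\{x\in K:\ \xi\cdot x\ge h_K(\xi)-1\}\big|.$$

**Theorem B.** *There is $c_d>0$, depending only on $d$, such that for every convex body $K\subset\mathbb R^d$ and every $\xi\neq0$,*
$$\int_{1/2}^1|\widehat{\chi_K}(t\xi)|^2dt\ge c_d\,v_K(\xi)^2 .$$

Estimates of this kind were known in the plane [BT, Theorem 24] and for smooth bodies of finite type [BCT, Theorem 10]. For the latter, [BCT] also mentions an unpublished proof by Podkorytov. The proofs in [BT] and [BCT] rely on matching upper bounds, which fail for general convex bodies when $d\ge3$. Ours uses no upper bound.

Our main geometric result is the following.

**Theorem C.** *Let $K\subset\mathbb R^d$ be a convex body and let $1\le r\le d-1$.*

*(a) Suppose that $\partial K$ is $C^2$ near one point at which at least $r$ principal curvatures are non-zero. Then*
$$\mathcal D_K(N)\gtrsim N^{2r/(2d+r)}.$$

*(b) If $d\ge3$ and $r=d-1$, no smoothness is needed. It suffices that the generalized Gauss curvature be positive on a set of positive surface measure.*

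*(c) For every $d$ and $r$ there is a piecewise $C^2$ convex body $K$ as in (a) with*
$$\mathcal D_K(N)\lesssim N^{2r/(2d+r)}(\log 2N)^{2(d-1-r)}\quad\text{for all }N.$$

Here *piecewise $C^2$* means that finitely many connected, relatively open $C^2$ pieces of $\partial K$ have dense union. The exponent is thus sharp for every $r$, and the order is exact for $r=d-1$. For $r<d-1$ we do not determine the optimal logarithmic factor.

If all the pieces are flat, then $\partial K$ lies in finitely many supporting hyperplanes, so $K$ is a polytope. The case $r=1$ therefore gives the $d$-dimensional form of the $N^{2/5}$ theorem.

**Corollary.** *Every piecewise $C^2$ convex body in $\mathbb R^d$ that is not a polytope satisfies $\mathcal D_K(N)\gtrsim N^{2/(2d+1)}$. The exponent is best possible.*

Finally, we determine exact orders. Call a convex body $K$ *smooth with edges* if, near each boundary point, it is the image of $\{y_1\ge0\}$ or of $\{y_1,y_2\ge0\}$ under a local $C^\infty$ diffeomorphism. Let $\mathcal N\subset S^{d-1}$ be the closure of the set of inner and outer unit normals at the smooth points of $\partial K$.

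**Theorem D.** *The following hold for all $N$.*

*(a) If $K$ is a convex body with $C^{1,1}$ boundary, then $\mathcal D_K(N)\asymp N^{1-1/d}$.*

*(b) Let $K$ be smooth with edges. If $\mathcal N=S^{d-1}$, then $\mathcal D_K(N)\asymp N^{1-1/d}$. Otherwise $\mathcal D_K(N)\lesssim N^{\gamma_d}$, and this is the exact order if $\mathcal N$ contains a neighbourhood of a great $(d-2)$-sphere. In particular, $\mathcal D_K(N)\asymp N^{\gamma_d}$ for the barrel and all its invertible affine images.*

*(c) Let $1\le k\le d-1$, $1\le p\le2$ and*
$$K_{k,p}=\{(x,y)\in\mathbb R^k\times\mathbb R^{d-k}:|x|^p+|y|^2\le1\}.$$
*Then $\mathcal D_{K_{k,p}}(N)\asymp N^{\gamma(k,b)}$, where $b=d+1-k+2k/p$.*

These results show what each half of (1) contributes.

- If the band of directions in (1) is replaced by an arbitrarily small open set, the sharp exponent is $\gamma(1,d+2)=1-\frac3{2d+1}$. It is attained by $K_{1,1}$.
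- If the second line of (1) is dropped and $\Omega$ is convex, the sharp exponent is $\gamma(d-1,2d)=1-\frac{2d-1}{2d^2-2d+1}$. The lower bound uses (5) below, and it is attained by $K_{d-1,1}$.
- If both changes are made, the sharp exponent is $\gamma(1,2d)=\frac{2d-2}{3d-1}$. It is attained by the body of Theorem C(c) with $r=d-1$.

## 2. Two lemmas

The first lemma is an averaged form of the Cassels–Montgomery inequality [Mo, Ch. 5]. Averaging this inequality over a family of bodies is the method of [BT] and [BBM].

**Lemma 1.** *For each $\rho_0\ge0$ there is $\Lambda\ge1$ with the following property. Let $B$ be a random origin-symmetric convex body with $|B|\ge\Lambda N$. Suppose that $\mathbb P(m\in B)\le T\,W(m)$ for all $m\in\mathbb Z^d$ with $|m|>\rho_0$. Then $\mathcal E_W(N)\ge N^2/T$.*

*Proof.* By averaging over translations, some translate of $\frac12B$ contains a set $A$ of at least $2^{-d}|B|$ integer points. The polynomial
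$$F(x)=\frac1{\#A}\Big|\sum_{m\in A}e(m\cdot x)\Big|^2$$
is non-negative, and $0\le\widehat F\le\chi_B$. Hence
$$\sum_{m\in B}|S_P(m)|^2\ge\sum_{i,j}F(z_i-z_j)\ge NF(0)\ge2^{-d}\Lambda N^2.$$
Let $n_0$ be the number of integer points with $|m|\le\rho_0$, and take $\Lambda=2^d(n_0+1)$. Then $\sum_{m\in B,\,|m|>\rho_0}|S_P(m)|^2\ge N^2$. Now take expectations. ∎

**Lemma 2.** *Let $\gamma>0$, $\beta\ge0$ and $0<c<1$. Suppose that for every $N$ there is an integer $N'\in[cN,N]$ with $\mathcal E_W(N')\lesssim N^\gamma(\log2N)^\beta$. Then $\mathcal E_W(N)\lesssim N^\gamma(\log 2N)^\beta$ for every $N$.*

*Proof.* Apply the hypothesis to $N$, then to $N-N'$, and so on. The $i$-th remainder is at most $(1-c)^iN$. Concatenate the resulting sequences. Since $\mathcal E_W(P)^{1/2}$ is subadditive under concatenation, the claim follows by summing a geometric series. ∎

## 3. Proof of Theorem A

Put $b_j=a_j-d+j>1$. Given $T\ge1$, define $X_d,X_{d-1},\dots,X_1$ successively by
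$$X_j^{b_j}X_{j+1}\cdots X_d=T.\tag{2}$$
Let $T_j=T/(X_j\cdots X_d)$ and $T_{d+1}=T$. Then $T_j=T_{j+1}^{1-1/b_j}$, so $T_1=T^\Pi$. Also $X_j^{b_j}=X_{j+1}^{b_{j+1}-1}$ and $b_{j+1}-1\ge b_j$. Hence
$$X_1\ge\dots\ge X_d\ge1,\qquad X_1\cdots X_d=T^{1-\Pi}.$$

### Part (a)

We may assume $\varepsilon\le1$. Choose $\rho_0$ so that the hypotheses hold for $|m|>\rho_0$, and choose $T$ with $T^{1-\Pi}=\Lambda N$. Take an orthonormal basis $u_1,\dots,u_d$ with $E_j=\operatorname{span}(u_1,\dots,u_j)$. Let $\sigma$ be a Haar-random rotation conditioned on $\|\sigma-I\|\le\varepsilon/2$, and put
$$B=\sigma\Big\{\sum_it_iu_i:\ |t_i|\le X_i\Big\}.$$
Then $|B|\ge\Lambda N$.

Suppose that $|m|>\rho_0$ and that $m$ lies in some realization of $B$. Put $C_0=2\sqrt d/\varepsilon$. Since $|m|\le\sqrt dX_1$, there is a largest $j$ with $|m|\le C_0X_j$. If $j<d$, then for that realization
$$\operatorname{dist}(m,\sigma E_j)\le\sqrt d\,X_{j+1}\le\varepsilon|m|/2,$$
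so $\operatorname{dist}(m,E_j)\le\varepsilon|m|$. The last inequality is trivial if $j=d$. In either case, $W(m)\gtrsim|m|^{-a_j}$.

The unit vector $\sigma^{-1}m/|m|$ has bounded density on the sphere. The set $\{\theta\in S^{d-1}:|\theta\cdot u_i|\le\delta_i\text{ for }i>j\}$ has measure $O(\prod_{i>j}\delta_i)$, because the cone joining it to the origin lies in a box of that volume. Therefore, by (2),
$$\frac{\mathbb P(m\in B)}{W(m)}\lesssim|m|^{a_j}\prod_{i>j}\frac{X_i}{|m|}=|m|^{b_j}X_{j+1}\cdots X_d\lesssim T.$$
Lemma 1 gives $\mathcal E_W(N)\gtrsim N^2/T\asymp N^\gamma$.

### Parts (b) and (c)

First we show that every convex body satisfies
$$\sum_{|m|\ge R}W_K(m)\lesssim R^{-1}\qquad(R>0).\tag{3}$$
The periodizations $F_t$ of $\chi_{tK}$, $0<t\le1$, are uniformly bounded. Hence
$$\sum_m|\widehat{\chi_{tK}}(m)|^2|e(m\cdot h)-1|^2=\|F_t(\cdot+h)-F_t\|_2^2\lesssim|tK\,\triangle\,(tK-h)|\lesssim|h|.$$
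For $|m|\ge R$, the mean of $|e(m\cdot h)-1|^2$ over $|h|\le1/R$ is bounded below by a positive constant. Averaging in $h$ and $t$ gives (3).

We treat (b) as the case $k=0$. A rational flag admits an adapted basis of $\mathbb Z^d$. After the corresponding automorphism of $\mathbb T^d$, which changes $|m|$ by a bounded factor, we may assume that $V_j=\{m_1=\dots=m_{j-1}=0\}$.

Choose $T$ with $T^{1-\Pi}=N$. Put $M_j=\lfloor X_j\rfloor$ and $N'=M_1\cdots M_d\in[2^{-d}N,N]$. Note that $M_1=\dots=M_k$.

Start with the grid $\prod_j(M_j^{-1}\mathbb Z/\mathbb Z)$. Move each point independently by a uniform random vector in $[0,1/M_1)^k\times\{0\}^{d-k}$. This is classical jittered sampling (see [BC]), applied only in the first $k$ coordinates.

We have $\mathbb ES_P(m)=N'$ on the lattice
$$\Gamma=\{0\}^k\times M_{k+1}\mathbb Z\times\dots\times M_d\mathbb Z,$$
and $\mathbb ES_P(m)=0$ elsewhere. Thus
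$$\mathbb E\,\mathcal E_W(P)\le N^2\sum_{m\in\Gamma\setminus\{0\}}W(m)+\sum_{m\ne0}W(m)\operatorname{Var}S_P(m).$$

The second sum vanishes if $k=0$. If $k\ge1$, independence gives $\operatorname{Var}S_P(m)\lesssim N\min(1,|m|^2/M_1^2)$. By (3) and a dyadic decomposition, the second sum is then $O(N/M_1)$. In this case $b_1=2$, so (2) reads $X_1N=T$, and $N/M_1\asymp N^2/T$.

In the first sum, group the vectors by the index $j>k$ of their first non-zero coordinate. Such vectors lie in $V_j$. For $A\ge M$ and $s>1$ we have
$$\sum_{n\in\mathbb Z}(A+M|n|)^{-s}\lesssim A^{1-s}/M.$$
Apply this in the coordinates $d,d-1,\dots,j+1$, which is allowed because $M_j\ge M_{j+1}\ge\dots\ge M_d$. The sum of $W$ over the $j$-th group is at most a constant times
$$\frac1{M_{j+1}\cdots M_d}\sum_{n\ne0}|M_jn|^{-b_j}\lesssim\frac1T.$$

Hence $\mathcal E_W(N')\lesssim N^2/T=N^\gamma$, and Lemma 2 completes the proof. ∎

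## 4. Proof of Theorem B

Let $s\ge1$. Contracting $K$ by the factor $1/s$ about a point where $\xi\cdot x$ is maximal gives
$$\big|\{x\in K:\ h_K(\xi)-\xi\cdot x\le s\}\big|\le s^d\,v_K(\xi).\tag{4}$$
Let $\mu$ be the image of the measure $v_K(\xi)^{-1}\chi_K\,dx$ under $x\mapsto h_K(\xi)-\xi\cdot x$. It is a finite positive measure on $[0,\infty)$ with
$$\mu([0,1])=1,\qquad\mu([0,s])\le s^d\quad(s\ge1).$$
Moreover $|\widehat\mu(t)|=|\widehat{\chi_K}(t\xi)|/v_K(\xi)$. It therefore suffices to bound $\|\widehat\mu\|_{L^2[1/2,1]}$ from below, uniformly over all measures with these properties.

Suppose instead that $\|\widehat{\mu_n}\|_{L^2[1/2,1]}\to0$ for a sequence of such measures. Fix a Schwartz function $\varphi\ge0$ that is positive on $[0,1]$ and has $\widehat\varphi$ supported in $[-\frac18,\frac18]$.

The measures $\nu_n=\varphi\mu_n$ have masses bounded away from zero. By the growth condition they are uniformly bounded and tight. So a subsequence converges weakly to a non-zero finite positive measure $\nu$ on $[0,\infty)$. For $t\in[\frac58,\frac78]$,
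$$|\widehat{\nu_n}(t)|=|\widehat\varphi*\widehat{\mu_n}(t)|\le\|\widehat\varphi\|_2\,\|\widehat{\mu_n}\|_{L^2[1/2,1]}\to0.$$
Hence $\widehat\nu$ vanishes on this interval.

Since $\nu$ is supported in $[0,\infty)$, the function $\widehat\nu$ extends holomorphically to the lower half-plane and is continuous up to the real axis. By Schwarz reflection and the identity theorem, $\widehat\nu\equiv0$. This contradicts $\widehat\nu(0)>0$. ∎

Taking $s=1+|\xi|\operatorname{diam}K$ in (4), we obtain for every convex body
$$W_K(\xi)\gtrsim v_K(\xi)^2\gtrsim(1+|\xi|)^{-2d}.\tag{5}$$

## 5. Proof of Theorem C(a) and (b)

When $r<d-1$, the normals to the curved piece may form a null set, so Theorem A does not give the result. We instead apply Lemma 1 to thin bodies that follow the Gauss map.

Near any boundary point, in suitable orthonormal coordinates, the lower boundary of $K$ is the graph of a Lipschitz convex function $f$ on an open ball $U\subset\mathbb R^{d-1}$ centred at $0$. We may arrange that, for some $\varepsilon_0>0$,
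$$\{(z,s):z\in U,\ f(z)\le s\le f(z)+\varepsilon_0\}\subset K.\tag{6}$$
The estimates below hold for all real frequencies, so this choice of coordinates is harmless.

Write $x_u=(u,f(u))$. Where $f$ is differentiable, put
$$\nu_u=(\nabla f(u),-1),\qquad g_u(x)=\nu_u\cdot(x_u-x).$$
The function $g_u$ is affine and is non-negative on $K$. For $z\in U$,
$$g_u(x_z)=f(z)-f(u)-\nabla f(u)\cdot(z-u),\qquad g_u(z,s)=g_u(x_z)+s-f(z).$$

**Proposition 3.** *Let $d\ge3$ and $1\le r\le d-1$. Let $u$ be a random point of differentiability of $f$. Let $R_u\subset\mathbb R^{d-1}$ be an $r$-dimensional subspace depending measurably on $u$, with orthogonal projection $\operatorname{pr}_u$. Assume that, with uniform constants,*

1. *$g_u(z,s)\gtrsim|\operatorname{pr}_u(z-u)|^2$ for all $(z,s)\in K$;*
2. *$|\{x\in K:g_u(x)\le\delta\}|\gtrsim\delta^{1+r/2}$ for $0<\delta\le1$;*
3. *$\mathbb P(|\nabla f(u)-w|\le\delta)\lesssim\delta^r$ for all $w\in\mathbb R^{d-1}$ and $\delta>0$.*

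*Then $\mathcal D_K(N)\gtrsim N^{2r/(2d+r)}$.*

*Proof.* For $Y\ge1$ put $X=Y^{d-r/2}$ and
$$B_u=\{\rho\nu_u+(\eta+\zeta,0):\ |\rho|\le X,\ \ \eta\in R_u,\ |\eta|\le Y,\ \ \zeta\in R_u^\perp,\ |\zeta|\le1\}.$$
This is a symmetric convex body of volume $cXY^r=cY^{d+r/2}$. Choose $Y\asymp N^{2/(2d+r)}$ so that this volume is at least $\Lambda N$. Then $N^2Y^{-2d}\asymp N^{2r/(2d+r)}$. By Lemma 1, it suffices to prove
$$\mathbb P(\xi\in B_u)\lesssim Y^{2d}\,W_K(\xi)\qquad(\xi\ne0).\tag{7}$$

Both sides are even in $\xi$. We may therefore write $\xi=(\xi',-\rho)$ with $\rho\ge0$, and assume that $\xi\in B_u$ for some $u$. If $\rho\le Y$, then $|\xi|\lesssim Y$, and (7) follows from (5).

Now let $Y<\rho\le X$. The event $\xi\in B_u$ implies $|\nabla f(u)-\xi'/\rho|\le2Y/\rho$. By condition 3,
$$\mathbb P(\xi\in B_u)\lesssim(Y/\rho)^r.\tag{8}$$

To estimate the cap, fix one $u$ with $\xi=\rho\nu_u+(\eta+\zeta,0)\in B_u$, and put
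$$\sigma=\max(1,Y^2/\rho)\in[1,Y].$$
For $x=(z,s)\in K$ we have
$$\xi\cdot(x-x_u)=-\rho g_u(x)+(\eta+\zeta)\cdot(z-u).$$
By condition 1 and the arithmetic–geometric mean inequality,
$$|(\eta+\zeta)\cdot(z-u)|\le CY\sqrt{g_u(x)}+C\le\rho g_u(x)+C'\sigma .$$
Thus $-2\rho g_u(x)-C'\sigma\le\xi\cdot(x-x_u)\le C'\sigma$ on $K$. It follows that
$$h_K(\xi)-\xi\cdot x\le2\rho g_u(x)+2C'\sigma\qquad(x\in K).$$
The right side is $O(\sigma)$ where $g_u\le\sigma/\rho$, and $\sigma/\rho\le1$. So (4) and condition 2 give
$$v_K(\xi)\gtrsim\sigma^{-d}(\sigma/\rho)^{1+r/2}.$$
Combining this with (5) and (8),
$$\frac{\mathbb P(\xi\in B_u)}{W_K(\xi)}\lesssim Y^r\rho^2\sigma^{2d-2-r}.$$

If $\sigma=1$, the right side is at most $Y^rX^2=Y^{2d}$. Otherwise $\rho\sigma=Y^2$, and the right side equals $Y^{r+4}\sigma^{2d-4-r}$. This is also at most $Y^{2d}$, because $\sigma\le Y$ and $2d-4-r\ge d-3\ge0$. This proves (7). ∎

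### Proof of C(a)

The exponent $2r/(2d+r)$ increases with $r$. We may therefore let $r$ be the maximal rank of the second fundamental form on the $C^2$ piece, and centre the coordinates at a point of that rank.

Let $\lambda$ be the least positive eigenvalue of $D^2f(0)$. Shrink $U$ to a ball of radius $4\varepsilon$ on which $D^2f$ has rank $r$ and $\|D^2f(z)-D^2f(z')\|\le\lambda/4$. Let $R_u$ be the range of $D^2f(u)$. The positive eigenvalues of $D^2f(u)$ are at least $3\lambda/4$, so
$$y\cdot D^2f(z)y\ge\tfrac\lambda2|y|^2\qquad(u,z\in U,\ y\in R_u).\tag{9}$$

We use the classical fact that $\nabla f$ is constant on $(u+R_u^\perp)\cap U$. For convex $f$ the proof is short. The level set of $\nabla f$ through $u$ is closed in $U$. It is convex, being the set of minimizers of $f(z)-\nabla f(u)\cdot z$. By the constant rank theorem it is a submanifold without boundary, with tangent space $R_u^\perp$ at $u$. So it is an open and closed subset of the connected set $(u+R_u^\perp)\cap U$, and equals that set.

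Let $u$ be uniformly distributed in $\{u\in R_0:|u|\le\varepsilon\}$. For $y\in R_u$ and $w\in R_u^\perp$ of length at most $\varepsilon$, Taylor's formula now gives
$$g_u(x_{u+w})=0,\qquad g_u(x_{u+w+y})\le C|y|^2,\qquad g_u(x_{u+y})\ge\tfrac\lambda4|y|^2.\tag{10}$$

*Condition 2.* Take the points at height at most $c\delta$ above $x_{u+w+y}$, where $|w|\le\varepsilon$ and $|y|\le c\sqrt\delta$. For small $c$, by (6) and (10), they lie in $K$ and satisfy $g_u\le\delta$. They form a set of volume $\asymp\delta^{1+r/2}$.

*Condition 3.* By (9), $(\nabla f(u)-\nabla f(u'))\cdot(u-u')\ge\frac\lambda2|u-u'|^2$ for $u,u'\in R_0\cap U$. So the event in condition 3 confines $u$ to a subset of $R_0$ of diameter $O(\delta)$.

*Condition 1.* Let $x=(z,s)\in K$, and write $z-u=y+w$ with $y\in R_u$ and $w\in R_u^\perp$. Put
$$\tau=\frac{\varepsilon}{\varepsilon+\operatorname{diam}K},\qquad w'=-\frac\tau{1-\tau}\,w.$$
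Then $|w'|\le\varepsilon$ and $|\tau y|\le\varepsilon$. The point $\tau x+(1-\tau)x_{u+w'}$ belongs to $K$ and has horizontal coordinate $u+\tau y$. Since $g_u$ is affine, (10) gives
$$\tau g_u(x)\ge g_u(x_{u+\tau y})\ge\tfrac\lambda4\tau^2|y|^2.$$

Proposition 3 now proves (a) for $d\ge3$.

For $d=2$, where the result is due to [BT], the normals $\nu_u$ fill an arc of directions. In these directions condition 2 gives $v_K(\xi)\gtrsim|\xi|^{-3/2}$ for large $|\xi|$. By (5), Theorem A(a) applies with $(a_1,a_2)=(3,4)$ and gives the exponent $2/5$. ∎

### Proof of C(b)

By Alexandrov's theorem, a convex function has a second-order Taylor expansion almost everywhere. The generalized Gauss curvature is positive exactly where the quadratic term is positive definite.

Cover $\partial K$ by finitely many graphs as above. For one of them there are an integer $n$ and a compact set $F\subset U$ of positive measure such that
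$$u+y\in U,\qquad n^{-1}|y|^2\le g_u(x_{u+y})\le n|y|^2\qquad(u\in F,\ |y|\le1/n).$$
Let $u$ be uniformly distributed in $F$, and let $R_u=\mathbb R^{d-1}$.

The upper bound and (6) give condition 2. For $x=(z,s)\in K$ and $\tau=1/(n(1+\operatorname{diam}K))$, the point $\tau x+(1-\tau)x_u$ lies in $K$. Hence
$$\tau g_u(x)\ge g_u(x_{u+\tau(z-u)})\ge n^{-1}\tau^2|z-u|^2,$$
which is condition 1. Consequently, for $u,u'\in F$,
$$(\nabla f(u)-\nabla f(u'))\cdot(u-u')=g_u(x_{u'})+g_{u'}(x_u)\gtrsim|u-u'|^2 .$$
This gives condition 3, and Proposition 3 applies. ∎

## 6. Proof of Theorem C(c)

Put $q=d-r$. We construct a body whose $q$-dimensional sections are cubes, and whose section volume can be integrated very accurately by a grid.

### The body

Define
$$\phi(y)=\Big(\sum_{i=1}^r\frac1{1-y_i^2}\Big)^{-1}\quad\text{on }(-1,1)^r,$$
and $\phi=0$ elsewhere. The harmonic mean is concave and increasing in each variable, so $\phi$ is concave on $[-1,1]^r$. It is also continuous, with $0\le\phi\le1$ and $D^2\phi(0)=-2r^{-2}I$.

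For $A\in O(r)$ let
$$K_A=\{(y,w)\in\mathbb R^r\times\mathbb R^q:\ Ay\in[-1,1]^r,\ \ 0\le w_i\le\phi(Ay)\text{ for all }i\}.$$
This is a convex body. It is piecewise $C^2$, with $2q$ pieces lying in the hypersurfaces $w_i=0$ and $w_i=\phi(Ay)$. The piece $w_1=\phi(Ay)$ has $r$ non-zero principal curvatures above $y=0$. Moreover,
$$\widehat{\chi_{K_A}}(\eta,0)=\widehat{\phi^q}(A\eta).$$

**Lemma 4.** *Let $H(\eta)=|\eta|^{-q}\prod_{i=1}^r|\eta_i|^{-1}$. Then $|\widehat{\phi^q}(\eta)|\lesssim H(\eta)$. Also, for almost every $A\in O(r)$,*
$$\sum_{n\in\mathbb Z^r\setminus\{0\}}H(An)^2<\infty.$$

*Proof.* For $s>0$ let $\psi_s(y)=\exp(-s/(1-y^2))$ on $(-1,1)$, and $\psi_s=0$ elsewhere. This function is smooth on $\mathbb R$, and
$$\phi(y)^q=\frac1{(q-1)!}\int_0^\infty s^{q-1}\prod_{i=1}^r\psi_s(y_i)\,ds.$$
With $\delta=1-|y|$, the chain rule gives, for $j\ge1$,
$$|\psi_s^{(j)}(y)|\le C_j\sum_{l=1}^js^l\delta^{-j-l}e^{-s/(2\delta)}.$$
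Integrating over $\delta\in(0,\infty)$ yields $\|\psi_s^{(j)}\|_1\le C_j's^{1-j}$. Taking $j=1$ and $j=q+2$, we get
$$|\widehat{\psi_s}(t)|\lesssim|t|^{-1}\min\big(1,(s|t|)^{-q-1}\big).$$
Therefore
$$|\widehat{\phi^q}(\eta)|\lesssim\prod_i|\eta_i|^{-1}\int_0^\infty s^{q-1}\min\big(1,(s\|\eta\|_\infty)^{-q-1}\big)\,ds\lesssim H(\eta).$$

For the second claim, choose $\kappa$ with $r/d<\kappa<1$. The function $H$ is homogeneous of degree $-d$, and $H^\kappa$ is integrable on $S^{r-1}$. Hence
$$\int_{O(r)}\sum_{n\ne0}H(An)^\kappa\,dA=C\sum_{n\ne0}|n|^{-\kappa d}<\infty.$$
So for almost every $A$ the sequence $(H(An))_n$ lies in $\ell^\kappa\subset\ell^2$. ∎

Fix such an $A$ and put $K=K_A$. By homogeneity, $W_K(\eta,0)\lesssim H(A\eta)^2$. Consequently, for $L\ge1$,
$$\sum_{n\in\mathbb Z^r\setminus\{0\}}W_K(Ln,0)\lesssim L^{-2d}.\tag{11}$$

### The points

Put
$$L=\lfloor N^{2/(2d+r)}\rfloor,\qquad M=\lfloor N/L^r\rfloor,\qquad N'=L^rM\in[N/2,N].$$
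The Halton–Hammersley construction [Ma, §2.1] gives an $M$-point set $Q\subset[0,1)^q$ with
$$\big|\#(Q\cap J)-M|J|\big|\lesssim(\log2M)^{q-1}$$
for every axis-parallel box $J\subset[0,1)^q$. The same bound holds for boxes taken modulo $1$, since each splits into at most $2^q$ ordinary boxes.

For each $y\in(L^{-1}\mathbb Z/\mathbb Z)^r$, choose an independent uniform shift $\omega_y\in\mathbb T^q$. Let
$$P=\bigcup_y\{y\}\times(Q+\omega_y).$$

Fix $x$ and $t$. The fibre over $y$ meets the periodized, translated copy of $tK$ in boundedly many axis-parallel cubes of side at most $1$. So its contribution to the count almost surely differs from its mean by $O((\log2M)^{q-1})$. By independence,
$$\operatorname{Var}D_P(x,t)\lesssim L^r(\log2N)^{2(q-1)}.$$

Next, $\mathbb ES_P(m)$ equals $N'$ on $L\mathbb Z^r\times\{0\}$ and vanishes elsewhere. By Parseval's identity and (11),
$$\int_0^1\!\!\int_{\mathbb T^d}|\mathbb ED_P(x,t)|^2\,dx\,dt\lesssim N^2L^{-2d}.$$

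Both $L^r$ and $N^2L^{-2d}$ are comparable to $N^{2r/(2d+r)}$. Adding the two estimates gives
$$\mathcal D_K(N')\lesssim N^{2r/(2d+r)}(\log2N)^{2(d-1-r)}.$$
Lemma 2 completes the proof. ∎

## 7. Proof of Theorem D

### A cap estimate

Suppose that a compact part of $\partial K$ is covered by finitely many $C^{1,1}$ charts $\Psi$, in each of which $K$ is given by $\{y_1\ge0\}$ or $\{y_1,y_2\ge0\}$. Let $\theta$ be an outer unit normal at a point $\Psi(y^0)$ of this part. Suppose that exactly $l\in\{1,2\}$ of the constraints are active at $y^0$. We claim that, uniformly,
$$v_K(\rho\theta)\gtrsim\rho^{-(d+l)/2}\qquad(\rho\ge1).\tag{12}$$

By compactness, we may choose the chart so that $y^0$ is at least a fixed distance from the boundary of its domain. The function $g(y)=h_K(\theta)-\theta\cdot\Psi(y)$ has a constrained minimum, equal to $0$, at $y^0$. So $\partial_ig(y^0)=0$ except in the $l$ active coordinates.

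Increase each active coordinate of $y^0$ by at most $c/\rho$, and each other coordinate by at most $c/\sqrt\rho$. For small $c$, the resulting box maps into $K$ and satisfies $g\le1/\rho$. Its volume is $\asymp\rho^{-(d+l)/2}$, which proves (12).

### Part (a)

By (12) with $l=1$ and (5), $W_K(\xi)\gtrsim|\xi|^{-d-1}$ for $|\xi|\ge1$. Apply Theorem A(a) and (c) with all $a_j=d+1$. In this case $\gamma=1-1/d$. ∎

### Part (b)

Let $\rho\ge1$. By (12) and (5), $W_K(\rho\theta)\gtrsim\rho^{-d-2}$ for every unit vector $\theta$. Likewise $W_K(\rho\theta)\gtrsim\rho^{-d-1}$ for outer normals at smooth points. Since $W_K$ is even and continuous, the latter bound holds on all of $\mathcal N$.

Theorem A(a) now gives both lower bounds. Theorem A(c) with $k=d$ gives the upper bound $N^{1-1/d}$.

Suppose now that $\mathcal N\ne S^{d-1}$. The edge points form a compact $(d-2)$-manifold $\Sigma$. By Sard's theorem and compactness, the function $x\mapsto u\cdot x$ has only non-degenerate critical points on $\Sigma$ for an open dense set of unit vectors $u$. This condition is vacuous when $d=2$. Since $\mathcal N$ is closed, we can choose such a $u\notin\mathcal N$ that spans a rational line. We claim that
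$$|\widehat{\chi_K}(\rho u)|\lesssim\rho^{-(d+2)/2}\qquad(\rho>0).\tag{13}$$

Only large $\rho$ matters. Use a sufficiently fine partition of unity, and write the phase in each chart as $\varphi=u\cdot\Psi$. Integration by parts in an unconstrained variable gives rapid decay near three kinds of points:

- interior points of $K$;
- smooth boundary points, because $u\notin\mathcal N$;
- points of $\Sigma$ that are not critical for $u\cdot x$ on $\Sigma$.

At a critical point on $\Sigma$, both $\partial_1\varphi$ and $\partial_2\varphi$ are non-zero. Otherwise $u$ would be normal to one of the two faces there, and so would belong to $\mathcal N$. Repeated integration by parts in $y_1$ and $y_2$ expresses the local integral, up to $O(\rho^{-d})$, as a finite sum of terms
$$\rho^{-j}\int_{\mathbb R^{d-2}}e\big(-\rho\varphi(0,0,y'')\big)\,a(y'')\,dy'',\qquad j\ge2,\quad a\in C_c^\infty.$$
By non-degenerate stationary phase [S, Ch. VIII], each of these integrals is $O(\rho^{-(d-2)/2})$. This proves (13).

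Since $d+2\le2d$, integrating (13) over dilations gives $W_K(\rho u)\lesssim|\rho|^{-d-2}$. Theorem A(c), with $k=d-1$, $a_d=d+2$ and $V_d=\mathbb Ru$, gives $\mathcal D_K(N)\lesssim N^{\gamma_d}$.

The barrel is smooth with edges, and its set of normals is
$$\mathcal N=\{\theta\in S^{d-1}:|\theta_d|\le\beta\}\cup\{\pm e_d\}.$$
This is a proper subset of the sphere containing a neighbourhood of a great $(d-2)$-sphere. These properties are preserved when an invertible affine map is applied to the body. ∎

### Part (c)

Write $K=K_{k,p}$, and note that $d+1\le b\le2d$.

*Upper bound.* The section of $K$ over $y$ has volume $c(1-|y|^2)_+^{k/p}$. Put $\mu=\frac{d-k}2+\frac kp$. The Bochner–Riesz kernel formula [SW, Ch. IV, Theorem 4.15] gives
$$\widehat{\chi_K}(0,\eta)=c'|\eta|^{-\mu}J_\mu(2\pi|\eta|)=O(|\eta|^{-\mu-1/2})=O(|\eta|^{-b/2}).$$
So $W_K(0,\eta)\lesssim|\eta|^{-b}$. Apply Theorem A(c) with $V_{k+1}=\{0\}\times\mathbb R^{d-k}$.

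*Lower bound.* Let $\theta$ be an outer unit normal at $(x,y)\in\partial K$. The boundary is smooth where $|x|\ge\frac12$, and there (12) gives $v_K(\rho\theta)\gtrsim\rho^{-(d+1)/2}$.

Suppose that $|x|<\frac12$, so that $|y|^2\ge\frac12$. Then $\theta$ is a positive multiple of $n=(g,2y)$, where $g$ is a subgradient of $|\cdot|^p$ at $x$ and $|g|\le2$. In particular, $\theta$ stays a fixed distance away from $E_k=\mathbb R^k\times\{0\}$. For $1\le p\le2$ we have
$$|x+x'|^p+|y+y'|^2\le1+n\cdot(x',y')+C|x'|^p+|y'|^2 .$$
This follows from the triangle inequality if $p=1$, and from the $(p-1)$-Hölder continuity of the gradient of $|\cdot|^p$ if $p>1$.

Let $y'_\perp$ denote the component of $y'$ orthogonal to $y$. Consider the increments with
$$|x'|\le c\delta^{1/p},\qquad|y'_\perp|\le c\delta^{1/2},\qquad-\delta\le n\cdot(x',y')\le-\delta/2.$$
They satisfy $|y'|\lesssim\delta+c\delta^{1/2}$. So for small $c$ and $\delta$, the point $(x+x',y+y')$ lies in $K$, within distance $\delta$ of the supporting hyperplane. These increments have volume
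$$\asymp\delta^{k/p+(d-k-1)/2+1}=\delta^{b/2}.$$

By (5), for large $\xi$ we therefore have $W_K(\xi)\gtrsim|\xi|^{-b}$ in all directions, and $W_K(\xi)\gtrsim|\xi|^{-d-1}$ in a conic neighbourhood of $E_k$. Theorem A(a), applied to any flag through $E_k$, gives $\mathcal D_K(N)\gtrsim N^{\gamma(k,b)}$. ∎
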